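\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Optimal strips of analyticity]{Optimal strips of analyticity for canonical systems and reflectionless Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal constants in the theorem of Remling and Zeng on canonical systems whose $m$ function is holomorphic at infinity. For Dirac operators that are reflectionless outside an arbitrary compact set, we determine the widest strip in which all potentials are holomorphic, and the best bound at every height in this strip. For the set $[-1,1]$, the strip is $|\Im\zeta|<\pi/2$ and the bound is explicit.
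\end{abstract}
\maketitle

\section{Introduction}
This paper is about the analytic continuation of the coefficients of \textit{canonical systems}
\[
Ju'(x)=-zH(x)u(x),\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and of \textit{Dirac equations}
\begin{equation}\label{Dirac}
Jf'(x)+W(x)f(x)=-zf(x),\quad W=\begin{pmatrix}a&b\\b&-a\end{pmatrix}.
\end{equation}
The matrices $H\ge0$ and $W$ are real and locally integrable, and we put $q=b+ia$. Our conventions are those of \cite{RZ,Rembook}. The \textit{$m$ functions} are $m_\pm(z)=\pm f_1(0)/f_2(0)$, where $z\in\C^+$ and $f$ is the solution that is square integrable on $\pm x>0$ (with weight $H$, for a canonical system). Canonical systems that differ by a change of variable are identified. We call $H$ \textit{trivial} if $m_+$ is a constant from $\R\cup\{\infty\}$.

Remling and Zeng \cite{RZ} introduced the following condition.
\begin{Hypothesis}\label{H}
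For some $r>0$, the function $m_+$ extends holomorphically to $\{|z|>1/r\}\cup\{\infty\}$, with values in $\overline{\C^+}$.
\end{Hypothesis}
Their main result \cite[Theorem 1.2]{RZ} says that a non-trivial $H$ with this property can be normalized by $\det H=1$, that it then extends holomorphically to a rounded strip
\[
S_h=\{\zeta\in\C:|\zeta-x|<h\text{ for some }x\ge0\},
\]
and that $\|H^{-1/2}H'H^{-1/2}\|\le C$ on $x\ge0$. The constants $h,C$ are left unspecified. We find their best values. Let
\begin{equation}\label{chi}
\chi(w)=\frac{\sin(2\theta/3)}{\sin(\pi/3-2\theta/3)},\quad \theta=\arctan w,
\end{equation}
let $(Vf)(t)=\int_0^tf(u)\,du$ be the Volterra operator on $L^2(0,1)$, and define
\[
h_0=\min\{h>0:\|\chi(2hV)\|=1\}.
\]
We will see that $3/4<h_0<5/6$.

\begin{Theorem}\label{T1}
Let $H$ be a non-trivial canonical system on $x\ge 0$ that satisfies Hypothesis \ref{H}, normalized by $\det H=1$. Then $H$ has a meromorphic continuation to $\C$, with no poles in $S_{h_0r}$, and
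\begin{equation}\label{C}
\|H^{-1/2}(x)H'(x)H^{-1/2}(x)\|\le\frac{16}{3\sqrt3\,r}\quad(x\ge0).
\end{equation}
Both constants are optimal: for each $r>0$, there is such an $H$ that has a pole at $-h_0r$ and gives equality in \eqref{C} at $x=0$.
\end{Theorem}

The main examples for Hypothesis \ref{H} are the whole line operators that are \textit{reflectionless} on $U=\R\setminus K$, with $K\not=\emptyset$ compact. This means that $m_+=-\overline{m_-}$ almost everywhere on $U$. We write $\mathcal D(U)$ for the set of these Dirac potentials. They also have meromorphic continuations to $\C$. For $K=[-1,1]$, it was shown in \cite[Theorem 4.1]{RZ} that $W$ is holomorphic in some strip and that $\|W(x)\|\le1$ on $\R$. The optimal form of this result is as follows.

\begin{Theorem}\label{T2}
Every $W\in\mathcal D(\R\setminus[-1,1])$ is holomorphic on $|\Im\zeta|<\pi/2$, and there
\[
\|W(x+iy)\|\le\Phi(y):=\max_{0\le\kappa\le1}\left(\sqrt{1-\kappa^2}+\kappa\tan\kappa|y|\right).
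\]
At each point of the strip, equality holds for some $W$. The strip cannot be widened.
\end{Theorem}
We have $\Phi(y)=1$ precisely for $|y|\le1/2$. So the bound $\|W\|\le1$ persists on $|\Im\zeta|\le1/2$, and on no wider strip.

For a general $K$, the answer is given by a scalar extremal problem.
\begin{Definition}\label{D1}
Let $y\in\R$. A Herglotz function $M(z)=\int\frac{d\nu(t)}{t-z}$, with $\nu$ a finite positive measure, is \textit{admissible} for $(K,y)$ if it continues holomorphically from $\C^+$ through a real neighborhood of $K$, and $|M(t)|=e^{2yt}$ on this neighborhood. Let $\alpha(K,y)$ be the infimum of $\nu(\R)$ over all admissible $M$, with $\inf\emptyset=\infty$.
\end{Definition}

\begin{Theorem}\label{T3}
Let $K\subseteq\R$ be compact and non-empty, $U=\R\setminus K$, and $y\in\R$. All $W\in\mathcal D(U)$ are holomorphic on the closed strip $|\Im\zeta|\le|y|$ if and only if $\alpha(K,y)$ and $\alpha(K,-y)$ are finite. In this case, for every $x\in\R$,
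\[
\max_{W\in\mathcal D(U)}|q(x+iy)|=2\alpha(K,y),\quad
\max_{W\in\mathcal D(U)}\|W(x+iy)\|=2\max_\pm\alpha(K,\pm y).
\]
\end{Theorem}

Let us compare this with earlier work. The closest result is Remling's sharp bound $\|W(x)\|\le|K|/2$, for real $x$ and finite unions of intervals $K$ \cite{RemK}; for finite gap potentials, see also \cite[Section 6]{BT}. This is the case $y=0$ of Theorem \ref{T3}, since $\alpha(K,0)=|K|/4$. Other aspects of $\mathcal D(U)$ are studied in \cite{RemA}. For reflectionless Schr\"odinger potentials, strips of analyticity were obtained in \cite{Mar,HMcBR}, and the width $\pi/2$ appears in \cite{HMM,MS}. I am not aware of a counterpart of Theorem \ref{T1} or Theorem \ref{T3} in that setting.

The Toeplitz operator construction of Section 2 is the method of Segal and Wilson \cite{SW}. It was combined with $m$ functions by Kotani \cite{Kot} and developed for Dirac operators in \cite{KWXZ}. For real $x$, convolution operators like those of Lemma \ref{LV} are a standard tool of Krein's inverse theory \cite{Den}. Section 5 uses the duality of the Markov moment problem \cite{KN}.

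In Section 2, we continue $W$ meromorphically and describe its poles. Section 3 proves Theorem \ref{T1}. Section 4 contains the upper bound of Theorem \ref{T3} and the proof of Theorem \ref{T2}. In Section 5, we construct the potentials that show that this upper bound is sharp for every $K$.

\section{Dirac potentials in the complex plane}
We use two known facts. First, $m_+$ determines $H$ on $x\ge0$ up to a change of variable, and if $A\in\operatorname{SL}(2,\R)$ acts on $m_+$ as a linear fractional transformation, then $H$ becomes $A^{-1t}HA^{-1}$ \cite[Theorems 5.1, 3.20]{Rembook}. Second, \eqref{Dirac} has the same $m$ functions as $H=T_0^tT_0$, where $T_0'=JWT_0$, $T_0(0)=1$, and $m_+$ determines the traceless $W$ on $x\ge0$ \cite[Theorems 2.1, 2.2]{RZ}. Since $H'=2T_0^tJWT_0$, we have
\begin{equation}\label{HW}
\|H^{-1/2}H'H^{-1/2}\|=2|q|,\quad\det H'=-4|q|^2
\end{equation}
on the real line. These formulae also hold for $A^{-1t}HA^{-1}$.

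Write $g^\#(z)=\overline{g(\overline z)}$. In the variables $v=(f_1-if_2,f_1+if_2)^t$, equation \eqref{Dirac} reads
\begin{equation}\label{ZS}
v'=\begin{pmatrix}-iz&-q\\-q^\#&iz\end{pmatrix}v .
\end{equation}
In particular, $\|W(\zeta)\|=\max\{|q(\zeta)|,|q(\overline\zeta)|\}$ for an analytic continuation of $W$. For real $x$,
\begin{equation}\label{mon}
(|v_2|^2-|v_1|^2)'=-2\Im z\,|v|^2 .
\end{equation}
We replace $m_+$ by the \textit{Schur function} $s=(m_+-i)/(m_++i)$, which equals $v_1(0)/v_2(0)$ for the square integrable solution. Let $\mathcal S_r$ be the set of holomorphic functions $s$ on $\C^+\cup\{|z|>1/r\}\cup\{\infty\}$ with $|s|<1$ and $s(\infty)=0$. For $s\in\mathcal S_r$ and $\zeta\in\C$, put
\[
S=\begin{pmatrix}1&s\\s^\#&1\end{pmatrix},\quad E_\zeta=e^{iz\zeta\sigma_3},\quad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
\begin{Definition}
A row $p=(p_1,p_2)$ of entire functions of $z$ is a \textit{solution at} $\zeta$ if
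\[
\psi=pSE_\zeta=\left((p_1+p_2s^\#)e^{iz\zeta},\ (p_1s+p_2)e^{-iz\zeta}\right)
\]
is holomorphic at $z=\infty$. We call $\zeta$ \textit{singular} if there is a solution $p\not\equiv0$ with $\psi(\infty)=0$, and \textit{regular} otherwise.
\end{Definition}

\begin{Lemma}\label{LV}
Let $\hat s(w)=s(i/(2w))$. A point $\zeta$ is singular if and only if $1$ is an eigenvalue of $\hat s(\overline\zeta V)^*\hat s(\zeta V)$. All $\zeta\ge0$ are regular.
\end{Lemma}
Here $\hat s(\zeta V)$ is defined by the Taylor series at $0$, which converges since $V$ is quasinilpotent.
\begin{proof}
The point $\zeta=0$ is regular by Liouville's theorem, so let $\zeta\not=0$. If $\psi(\infty)=0$, then $p=\psi E_\zeta^{-1}S^{-1}=O(e^{|\Im z\zeta|}/|z|)$. By the Paley--Wiener theorem, $p_j=\mathcal L_\zeta f_j$ with $f_j\in L^2(0,1)$, where
\[
\mathcal L_\zeta f(z)=\int_0^1f(u)e^{iz\zeta(2u-1)}\,du .
\]
With $w=i/(2z)$, integration by parts gives $w\mathcal L_\zeta f=\mathcal L_\zeta(\zeta Vf)+we^{iz\zeta}\int_0^1f$. We iterate this and sum the Taylor series of $\hat s$ to obtain
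\begin{equation}\label{sL}
s\,\mathcal L_\zeta f=\mathcal L_\zeta(\hat s(\zeta V)f)+e^{iz\zeta}O(1/z)\quad(z\to\infty).
\end{equation}
By Liouville's theorem, $\psi_2(\infty)=0$ is therefore equivalent to $f_2=-\hat s(\zeta V)f_1$.

Let $f^*(u)=\overline{f(1-u)}$. Then $(\mathcal L_\zeta f)^\#=\mathcal L_{\overline\zeta}f^*$ and $(Vf^*)^*=V^*f$. The same argument, applied to $\psi_1^\#$, shows that $\psi_1(\infty)=0$ is equivalent to $f_1=-\hat s(\overline\zeta V)^*f_2$. This proves the first claim.

If $\zeta>0$, then the error term in \eqref{sL} lies in $e^{iz\zeta}H^2(\C^+)$, so it is orthogonal in $L^2(\R)$ to the range of $\mathcal L_\zeta$. Since $|s|\le1$ on $\R$, strictly near $\infty$, Plancherel's theorem gives $\|\hat s(\zeta V)f\|<\|f\|$ for $f\not=0$. So $\zeta$ is regular.
\end{proof}

\begin{Proposition}\label{P}
Let $s\in\mathcal S_r$.

(a) $s$ is the Schur function of a Dirac potential $W$ on $x\ge0$. Both $W$ and $H=T_0^tT_0$ extend meromorphically to $\C$. The poles of $W$ are exactly the singular points, and $H$ has no other poles.

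(b) If $\zeta$ is regular, there is exactly one solution with $\psi(\infty)=(1,0)$. It satisfies $\psi_2=iq(\zeta)/(2z)+O(z^{-2})$.

(c) The set of pairs $(s,\zeta)\in\mathcal S_r\times\C$ with $\zeta$ regular is open, and $q(\zeta)$ is continuous on it. Here $\mathcal S_r$ has the topology of locally uniform convergence.

(d) For $x\ge0$, the Schur function of $W(x+\cdot)$ is also in $\mathcal S_r$.
\end{Proposition}
\begin{proof}
Fix $R>1/r$. On rows from the Hardy space of the disk $|z|<R$, consider the Toeplitz operator $\mathcal T_\zeta p=P_+(pSE_\zeta)$. For a constant row $c$, we have $\mathcal T_\zeta p=c$ if and only if $p$ is a solution with $\psi(\infty)=c$. Indeed, if $\mathcal T_\zeta p=c$, then $\psi$ extends to $|z|>R$, and $\psi E_\zeta^{-1}S^{-1}$ continues $p$ to an entire function.

The product of $\mathcal T_\zeta$ and the Toeplitz operator with the inverse symbol, in either order, differs from $1$ by a compact operator. It is entire in $\zeta$, and it equals $1$ at $\zeta=0$ because $S^{\pm1}$ are holomorphic outside the disk. Hence $\mathcal T_\zeta$ is Fredholm of index zero, it is invertible exactly at the regular points, and $\mathcal T_\zeta^{-1}$ is meromorphic by the analytic Fredholm theorem.

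So there is a unique matrix $T(\zeta,z)$, meromorphic in $\zeta$ and entire in $z$, such that at regular points
\begin{equation}\label{Psi}
\Psi:=TSE_\zeta=1+\Psi_1(\zeta)/z+O(z^{-2}).
\end{equation}
Liouville's theorem gives $\det T=1$, $T(0,z)=1$, and
\[
(\partial_\zeta T)T^{-1}=(\partial_\zeta\Psi)\Psi^{-1}-iz\Psi\sigma_3\Psi^{-1}=-iz\sigma_3-i[\Psi_1,\sigma_3].
\]
Define $q=-2i(\Psi_1)_{12}$. If we take $\overline{T(\overline\zeta,\overline z)}$ and interchange both its rows and its columns, then \eqref{Psi} still holds. By uniqueness, $(\Psi_1)_{21}=(\Psi_1)_{12}^\#$. Thus $T$ is the transfer matrix of \eqref{ZS}. By Lemma \ref{LV}, $q$ is holomorphic near $[0,\infty)$.

Let $s_1$ be the Schur function of this potential. For $x>0$ and $z=i\eta$ with $\eta$ large,
\[
T(x,z)\begin{pmatrix}s_1\\1\end{pmatrix}=\frac{1}{1-ss^\#}\,\Psi\begin{pmatrix}e^{x\eta}(s_1-s)\\e^{-x\eta}(1-s_1s^\#)\end{pmatrix}.
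\]
This is the square integrable solution, so $|v_1|<|v_2|$. Since $\Psi\to1$, it follows that $s_1(i\eta)-s(i\eta)=O(e^{-2x\eta})$ for every $x>0$. A bounded holomorphic function on $\C^+$ with this property vanishes identically, so $s_1=s$. The matrix $T_0(\zeta)$ is a constant conjugate of $T(\zeta,0)$. Hence $H$ is meromorphic, and holomorphic at the regular points.

Suppose that $W$ is holomorphic at $\zeta_0$. Then so is $T$, by \eqref{ZS}, and \eqref{Psi} holds at $\zeta_0$ by continuity. If $p$ is a solution at $\zeta_0$ with $\psi(\infty)=0$, then $pT^{-1}=\psi\Psi^{-1}$ is entire and vanishes at $\infty$, so $p=0$. Thus $\zeta_0$ is regular, and (a) is proved. The solution in (b) is the first row of $T$. Part (c) holds because $\mathcal T_\zeta$ depends norm continuously on $(s,\zeta)$.

For (d), we follow \cite[Section 5]{RZ}. The function in question is $v_1/v_2$, with $v=T(x,z)(s,1)^t$. We have $|v_1|<|v_2|$ on $\C^+$, and by \eqref{mon} also for $\Im z\le0$, $|z|>1/r$. Finally, $v_1/v_2=\Psi_{12}/\Psi_{22}$ vanishes at $\infty$.
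\end{proof}

\section{Proof of Theorem \ref{T1}}
The map $w=\tan\theta$ sends the strip $-\pi/2<\Re\theta<\pi/4$ conformally onto $\{\Re w<0\}\cup\{|w|<1\}$, and the quotient in \eqref{chi} sends this strip conformally onto the unit disk. So $\chi$ is a Riemann map of this union. Differentiation gives
\begin{equation}\label{ode}
(1+w^2)\chi'=\gamma(1+\chi+\chi^2),\quad\chi(0)=0,\quad\gamma=\frac4{3\sqrt3}.
\end{equation}
The key fact is that the positive axis is the worst direction for $\chi(\zeta V)$.

\begin{Lemma}\label{LK}
The number $h_0$ exists and $3/4<h_0<5/6$. Moreover, $\|\chi(\zeta V)\|<1$ for all $\zeta\in\C$ with $|\zeta|<2h_0$.
\end{Lemma}
We prove this at the end of the section.

\begin{proof}[Proof of Theorem \ref{T1}]
Since $H$ is non-trivial, the continuation of $m_+$ takes values in $\C^+$. After acting by an $A\in\operatorname{SL}(2,\R)$, we may assume that $m_+(\infty)=i$, that is, $s\in\mathcal S_r$. Replacing $q(x)$ by $cq(cx)$ replaces $s(z)$ by $s(z/c)$, so we may also take $r=2$. Proposition \ref{P}(a) gives the meromorphic continuation.

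The function $\hat s$ maps $\{\Re w>0\}\cup\{|w|<1\}$ to the unit disk, and $\hat s(0)=0$. By the Schwarz lemma,
\[
\hat s(w)=\chi(-w)\,g(\chi(-w))
\]
for a holomorphic $g$ on the disk with $|g|\le1$. Proposition \ref{P}(b) at $\zeta=0$ says that $q(0)=\hat s'(0)$, so $|q(0)|\le\gamma$. If $|\zeta|<2h_0$, then Lemma \ref{LK} and von Neumann's inequality give
\[
\|\hat s(\zeta V)\|\le\|\chi(-\zeta V)\|<1 .
\]
The same holds for $\overline\zeta$, so $\zeta$ is regular by Lemma \ref{LV}. By Proposition \ref{P}(d), both conclusions apply to all shifts $W(x+\cdot)$, $x\ge0$. Hence $H$ is holomorphic on $S_{2h_0}$, and \eqref{C} follows from \eqref{HW}.

Now take $\hat s(w)=\chi(-w)$. Then $|q(0)|=\gamma$, so we have equality in \eqref{C} at $x=0$. At $\zeta=-2h_0$, the operator $\hat s(\zeta V)=\chi(2h_0V)$ is compact and has norm one, so this point is singular. Thus $q$ has a pole there. By \eqref{HW}, so do $\det H'$ and $H$.
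\end{proof}

\begin{proof}[Proof of Lemma \ref{LK}]
Write $\chi=\sum c_nw^n$. From \eqref{ode}, the coefficients $c_1,\dots,c_8$ are
\[
\gamma,\quad\frac8{27},\quad-\frac\gamma{27},\quad-\frac{16}{243},\quad\frac{13\gamma}{729},\quad\frac{200}{6561},\quad-\frac{71\gamma}{6561},\quad-\frac{9568}{531441}.
\]
Since $\chi$ maps the unit disk injectively into itself, a comparison of areas gives $\sum nc_n^2\le1$. As $1-c_1^2-2c_2^2=(13/27)^2$, it follows that $|c_n|\le13/81$ for $n\ge9$.

Put $b_n=c_{n+1}/n!$ and $B(v)=\sum_{n\ge0}b_nv^n$. For a function $k$, let $\|k\|_\tau$ be the norm of the operator $f\mapsto\int_0^tk(t-u)f(u)\,du$ on $L^2(0,\tau)$. Rescaling shows that
\[
\|\chi(\tau e^{i\phi}V)\|=\|B(e^{i\phi}\,\cdot)\|_\tau .
\]
If $|k_1|\le k_2$, then $\|k_1\|_\tau\le\|k_2\|_\tau$. We also have the Hilbert--Schmidt bound
\begin{equation}\label{HS}
\|k\|_\tau^2\le\int_0^\tau(\tau-v)|k(v)|^2\,dv .
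\end{equation}

Let $L=5/3$ and $\beta_n=|b_n|L^n$. Rounded up in the last digit, $\beta_0,\dots,\beta_7$ are
\[
0.770,\ \ 0.494,\ \ 0.040,\ \ 0.051,\ \ 0.0045,\ \ 0.0033,\ \ 0.00025,\ \ 0.00013 .
\]
With $\beta_n\le(13/81)L^n/n!$ for $n\ge8$, we obtain $\sum_{n\ge6}n^2\beta_n<0.035$ and $\sum_{n\ge0}\beta_n<1.37$. Also $\beta_1>\beta_2+\beta_3$, $\beta_3>\sum_{n\ge4}\beta_n$, and $\beta_4>\sum_{n\ge6}\beta_n$. In view of the signs of $b_0,\dots,b_5$, this shows that on $0\le v\le L$,
\begin{equation}\label{B}
\gamma\le b_0+b_1v+b_2v^2+b_3v^3\le B(v)\le b_0+b_1v\le0.77+0.297v .
\end{equation}
By \eqref{HS} and \eqref{B}, $\|B\|_\tau^2<0.97$ for $\tau\le3/2$. Next, we test $\chi(LV)$ on the functions $1-t$ and $t$, which have norm $1/\sqrt3$. The lower bound in \eqref{B} gives
\[
\|\chi(LV)\|\ge\frac58c_1L+\frac{11}{40}c_2L^2+\frac{19}{240}c_3L^3+\frac{29}{1680}c_4L^4>1.008 .
\]
So $h_0$ exists, and $3/2<2h_0<L$.

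We now compare directions. Since $0\le1-\cos j\phi\le j^2(1-\cos\phi)$,
\begin{align*}
B(v)^2-|B(e^{i\phi}v)|^2&=2\sum_{m<n}b_mb_nv^{m+n}\left(1-\cos(n-m)\phi\right)\\
&\ge2(1-\cos\phi)\Big(b_0b_1v-\sum_{m<n,\ b_mb_n<0}(n-m)^2|b_mb_n|v^{m+n}\Big).
\end{align*}
In the last sum, the terms with $n\le3$ contribute at most $0.044v^2+0.081v^3+0.0131v^4$. For $0\le v\le L$, the others contribute at most
\[
\Big(\beta_4(4\beta_2+\beta_3)+\beta_5(9\beta_2+4\beta_3)+1.37\cdot0.035\Big)(v/L)^4\le0.0067v^4 .
\]
Hence $B(v)^2-|B(e^{i\phi}v)|^2\ge2(1-\cos\phi)d(v)$ on $[0,L]$, with
\[
d(v)=0.228v-0.044v^2-0.081v^3-0.02v^4 .
\]
This polynomial changes sign, so we do not get pointwise domination by $B$. We use convexity instead. With $\epsilon=(1-\cos\phi)/2\in[0,1]$,
\[
|B(e^{i\phi}v)|\le\frac{B(v)^2+|B(e^{i\phi}v)|^2}{2B(v)}\le(1-\epsilon)B(v)+\epsilon\left(B(v)-\frac{2d(v)}{B(v)}\right).
\]
Using \eqref{B} for the first integral, we compute
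\[
\int_0^L(L-v)B^2\,dv<1.234,\quad\int_0^L(L-v)d\,dv>0.081,\quad\int_0^L(L-v)d^2\,dv<0.008 .
\]
Since $4/B^2\le27/4$, \eqref{HS} shows that for $\tau\le L$,
\[
\|B-2d/B\|_\tau^2<1.234-4\cdot0.081+\frac{27}4\cdot0.008<1 .
\]
If $\tau<2h_0$, then also $\|B\|_\tau<1$, by the definition of $h_0$. The triangle inequality now gives $\|B(e^{i\phi}\,\cdot)\|_\tau<1$.
\end{proof}

\section{Upper bounds in the reflectionless case}
Let $K\subseteq\R$ be compact and $U=\R\setminus K$. Denote by $\mathcal S(K)$ the set of holomorphic $s$ on $(\C\setminus K)\cup\{\infty\}$ with $|s|<1$ and $s(\infty)=0$. It is a compact subset of $\mathcal S_r$ for small $r$.

The Schur function of a $W\in\mathcal D(U)$ extends to an element of $\mathcal S(K)$ \cite[Lemmas 1.1, 1.2, Theorem 3.2]{RZ}. Conversely, given $s\in\mathcal S(K)$, put $m=i(1+s)/(1-s)$, $m_+=m$, $m_-=-m^\#$. By Proposition \ref{P}(a), applied to both half lines, these are the $m$ functions of a $W\in\mathcal D(U)$. The set $\mathcal D(U)$ is invariant under all real shifts \cite[Theorem 7.9(a)]{Rembook}. So the meromorphic continuation of Proposition \ref{P} agrees with $W$ on all of $\R$, and the maxima in Theorem \ref{T3} do not depend on $x$.

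\begin{Proposition}\label{PU}
Let $s\in\mathcal S(K)$, and let $M$ be admissible for $(K,y)$, with measure $\nu$. Then $q$ has no poles on the line $\Im\zeta=y$, and $|q|\le2\nu(\R)$ there.
\end{Proposition}
\begin{proof}
The singular points are isolated, so it suffices to prove the bound at a regular point $\zeta$ of this line. Let $p,\psi$ be as in Proposition \ref{P}(b), and define
\[
g_j=\frac{\psi_j\psi_j^\#}{1-ss^\#},\qquad F=g_1M-\frac{g_2}M .
\]
The $g_j$ are holomorphic off $K$ and non-negative on $U$. At infinity,
\[
g_1=1+O(1/z),\quad g_2=\frac{|q(\zeta)|^2}{4z^2}+O(z^{-3}).
\]
Since $M(i\eta)\sim i\nu(\R)/\eta$, we have
\[
\lim_{\eta\to\infty}\eta\,\Im F(i\eta)=\nu(\R)-\frac{|q(\zeta)|^2}{4\nu(\R)} .
\]
So it is enough to show that $\Im F\ge0$ on $\C^+$.

Let $\Sigma=S-1$ and $X=(1+\Sigma)(1-\Sigma)^{-1}$. Since $\|\Sigma\|<1$, we have $X+X^*\ge0$ off $K$. Multiplying out gives
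\[
e^{2yz}g_1-e^{-2yz}g_2=p_1p_1^\#-p_2p_2^\#,\quad e^{2yz}g_1+e^{-2yz}g_2=pX(p^\#)^t .
\]
With $\rho=e^{-2yz}M$, we therefore have
\begin{equation}\label{F}
F=\frac{\rho+\rho^{-1}}2\left(p_1p_1^\#-p_2p_2^\#\right)+\frac{\rho-\rho^{-1}}2\,pX(p^\#)^t .
\end{equation}
Choose a compact real neighborhood $I$ of $K$ such that $\rho$ is holomorphic near $I$ and $|\rho|=1$ on $I$. Then $\Im\rho\ge0$ on $I$.

Let $0<\Im z\le\delta$, with $\delta$ small. If $\Re z\in I$, we replace every function in \eqref{F} except $X$ by its value at $\Re z$. The first term becomes real, and the second becomes $i(\Im\rho)\,pXp^*$, which has non-negative imaginary part. If $\Re z\notin I$, we replace $g_j(z)$ by $g_j(\Re z)\ge0$ in the definition of $F$, and again the imaginary part becomes non-negative. Estimating the errors, we find in both cases that
\[
\Im F(z)\ge-C\,\Im z\left(1+|M(z)|+\frac{\|X(z)\|+|M(z)|^{-1}}{1+|z|^2}\right).
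\]
Now $|M|\le\nu(\R)/\Im z$. The functions $iX$ and $-1/M$ are Herglotz functions, so they are $O((1+|z|^2)/\Im z)$. Hence the right-hand side is bounded, and it tends to zero as $\Im z\to0$ for almost every $\Re z$. On $\Im z\ge\delta$, the same estimates show that $F$ is bounded. So $\Im F$ is harmonic, bounded below, and has non-negative boundary values almost everywhere. It is therefore non-negative.
\end{proof}

This already gives the optimal result for an interval.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $K=[-1,1]$. The function $\xi(z)=\sqrt{z^2-1}-z$, with $\xi\sim-1/(2z)$, maps $\C\setminus K$ into the unit disk and $\C^+$ onto its upper half. On the upper side of $K$, we have $\xi=e^{i\theta}$ and $z=-\cos\theta$, with $0<\theta<\pi$. For $0\le y<\pi/2$ and $\Phi=\Phi(y)\ge1$, put
\[
M=\xi\,\frac{\Phi-\xi}{1-\Phi\xi}\,e^{-2y\xi}.
\]
Then $M\sim-\Phi/(2z)$, and $|M(t)|=e^{2yt}$ on $(-1,1)$. The first two factors have arguments in $[0,\pi]$, so $\arg M$ is a bounded harmonic function on $\C^+$. Its boundary values are $0$ or $\pi$ on $U$. On $K$, they are
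\[
\pi-2\arctan\frac{\sin\theta}{\Phi-\cos\theta}-2y\sin\theta .
\]
This is at most $\pi$. It is non-negative exactly when $\Phi\ge\cos\theta+\sin\theta\tan(y\sin\theta)$, which holds by the definition of $\Phi$. Thus $M$ is a Herglotz function.

For $c>1$, the function $M(z/c)$ is admissible for $(K,y/c)$, with mass $c\Phi(y)/2$. Since $\Phi$ is continuous, we obtain $2\alpha(K,y)\le\Phi(y)$. The reflection $M(z)\mapsto-\overline{M(-\overline z)}$ gives the same bound for $-y$. Proposition \ref{PU} now yields the strip and the estimate.

For sharpness, consider the dark solitons
\[
q(x)=-\sqrt{1-\kappa^2}+i\kappa\tanh\kappa x,\quad0\le\kappa\le1 .
\]
They satisfy $q'=i(1-|q|^2)$. Using this and $-2z=\xi+1/\xi$, one checks that
\[
s(x,z)=-i\xi\,\frac{q(x)+\xi}{1+\overline{q(x)}\xi}
\]
solves $s'=-2izs-q+\overline qs^2$, the Riccati equation for $v_1/v_2$. Since $|s|<1$, \eqref{mon} shows that the corresponding $v$ is square integrable on $x\ge 0$ when $z\in\C^+$. So $s(0,\cdot)\in\mathcal S(K)$ is the Schur function of $q$, and these potentials and their shifts lie in $\mathcal D(U)$. Finally, $|q(i|y|)|=\sqrt{1-\kappa^2}+\kappa\tan\kappa|y|$, and for $\kappa=1$ there are poles at $\pm i\pi/2$.
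\end{proof}

The claim about $|y|\le1/2$ from the introduction follows from
\[
\cos\theta+\sin\theta\tan(\tfrac12\sin\theta)\le\cos\theta+\sin\theta\tan(\theta/2)=1\quad(0\le\theta\le\pi/2),
\]
together with $\sqrt{1-\kappa^2}+\kappa\tan\kappa|y|=1+(|y|-1/2)\kappa^2+O(\kappa^4)$.

\section{General compact sets}
We now construct potentials that match Proposition \ref{PU}. Suppose first that $K$ is a finite union of disjoint intervals $[a_j,a_j']$, $a_j<a'_j$. Let $\Lambda$ be a finite non-empty subset of the interior of $K$. Define
\[
Y(z)=\prod_{\lambda\in\Lambda}(z-\lambda)\prod_j\sqrt{(z-a_j)(z-a_j')},\quad Y\sim z^N\ \ (z\to\infty),
\]
so $N\ge2$. Boundary values on $K$ are always taken from $\C^+$. Then $Y$ is real on $U$ and imaginary on $K$. Let $\mu$ be the real signed measure that equals $dt/Y(t)$ on $U$ and has point masses $\mu_\lambda=\pi/(iY'(\lambda))$ at the $\lambda\in\Lambda$.

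Let $\mathcal P$ be the space of real polynomials of degree at most $N-2$, with the norm $\|P\|=\int|P|\,d|\mu|$. Write $c(P)$ for the coefficient of $z^{N-2}$, and put
\[
y_\Lambda=\tfrac14\min\{\|P\|:P\in\mathcal P,\ c(P)=1\}>0 .
\]

\begin{Lemma}\label{LE}
(a) The point $iy_\Lambda$ is singular for some $s\in\mathcal S(K)$.

(b) Let $|y|<y_\Lambda$. Then there are $s\in\mathcal S(K)$, $\alpha>0$, and a holomorphic function $\Theta$ on $\C^+$, extending through the interior of $K$, with the following properties:
\begin{itemize}
\item $\Re\Theta=0$ in the interior of $K$, and $0\le\Im\Theta\le\pi$ on $\Lambda$ and, apart from finitely many points, on $U$;
\item $M=e^{\Theta+2yz}$ has bounded argument on $\C^+$, and $M\sim-\alpha/z$ as $z\to\infty$;
\item either $iy$ is singular for $s$, or $|q(iy)|=2\alpha$.
\end{itemize}
\end{Lemma}
\begin{proof}
\textit{Step 1: an $L^1$ problem.} In case (a), put $y=y_\Lambda$. In both cases, we find a monic real polynomial $Q$ such that
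\begin{equation}\label{var}
\int\left(|Q+P|-|Q|\right)d|\mu|\ge4y\,c(P)\quad\text{for all }P\in\mathcal P .
\end{equation}
In case (a), take the minimizer that defines $y_\Lambda$; it has degree $N-2$. In case (b), minimize the continuous function
\[
P\mapsto\int\left(|t^{N-1}+P|-|t^{N-1}|\right)d|\mu|-4y\,c(P)
\]
over $\mathcal P$. By dominated convergence, the integral is $\|P\|(1+o(1))$ as $\|P\|\to\infty$, while $4|y\,c(P)|\le(|y|/y_\Lambda)\|P\|$. So a minimizer $P_0$ exists, and $Q=z^{N-1}+P_0$ satisfies \eqref{var}.

Replace $P$ by $\delta P$ in \eqref{var}, divide by $\delta$, and let $\delta\to0+$. This gives
\[
4y\,c(P)-\int P\sgn Q\,d|\mu|\le\int_{\{Q=0\}}|P|\,d|\mu| .
\]
By the Hahn--Banach theorem, there is a real function $\varsigma$ on $U\cup\Lambda$ such that $|\varsigma|\le1$, $\varsigma\,d\mu=\sgn Q\,d|\mu|$ off the zeros of $Q$, and
\begin{equation}\label{mom}
\int P\varsigma\,d\mu=4y\,c(P)\quad\text{for all }P\in\mathcal P .
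\end{equation}

\textit{Step 2: the function $M$.} Define
\[
\Theta(z)=\frac{i\pi}2+\frac{Y(z)}2\int\frac{\varsigma(t)\,d\mu(t)}{t-z},\quad\rho=e^\Theta,\quad M=e^{2yz}\rho,\quad\omega=-\frac QY .
\]
Then $\Theta$ extends through the interior of $K$ and is imaginary there, and $\Im\Theta=\frac\pi2(1+\varsigma)$ on $U\cup\Lambda$. Near an endpoint $e$ of $K$, the function $\varsigma$ is constant on $U$, so the integral is $O(|z-e|^{-1/2})$ and $\Theta$ is bounded.

On $U$, the function $\rho$ is real and has the sign of $\omega$. By reflection, it extends meromorphically to $\C\setminus K$. Its only zeros and poles are simple ones at the sign changes of $Q$ in $U$.

By \eqref{mom},
\[
\Theta+2yz=\frac{i\pi}2+2y\left(z-\frac Y{z^{N-1}}\right)+\frac Y{2z^{N-1}}\int\frac{t^{N-1}\varsigma\,d\mu(t)}{t-z}.
\]
Near $\pm\infty$, the density of $t^{N-1}\varsigma\,d\mu$ is analytic and $O(1/t)$. Moving these parts of the contour into $\C^-$ shows that $\Theta+2yz=O(\log|z|)$, uniformly in $\C^+$. So $M$ is meromorphic at $\infty$. Its argument is $0$ or $\pi$ near each of $\pm\infty$, and hence $M^{\pm1}=O(z)$. In case (b), the argument is $\pi$ near $+\infty$ and $0$ near $-\infty$, so $M\sim-\alpha/z$ for some $\alpha>0$. The first two properties in (b) follow.

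\textit{Step 3: the Schur function.} Let $\epsilon=\sgn\Im\omega$ on $K$, and put
\[
\Gamma(z)=\exp\left(\frac12\int_K\frac{\epsilon(t)\,dt}{t-z}\right),\quad s=\frac{\Gamma-1}{\Gamma+1}.
\]
Off $K$, we have $|\arg\Gamma|<\pi/2$, and $\Gamma(\infty)=1$. So $s=s^\#\in\mathcal S(K)$. Also, $\Gamma>0$ on $U$ and $\Gamma=i\epsilon|\Gamma|$ on $K$. At a jump of $\epsilon$, $\Gamma$ has a simple zero or pole. At an endpoint $e$ of $K$, we have $\Gamma^{\pm1}=O(|z-e|^{-1/2})$. We claim that
\[
D_+=\frac\omega\Gamma\,\frac{(1+\rho)^2}\rho,\qquad D_-=\omega\Gamma\,\frac{(1-\rho)^2}\rho
\]
are entire and non-negative on $\R$.

They are non-negative on $U$ because $\omega/\rho\ge0$ there. On $K$, we have $\omega/\Gamma\ge0$, $\omega\Gamma\le0$, and $|\rho|=1$, so they are non-negative there too. The finitely many exceptional points are at worst poles, so $D_\pm$ are meromorphic on $\C$ by reflection. All their real zeros and poles have even order, and it suffices to exclude poles of order at least two.

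By the description of $\rho$ and $\Gamma$, such a pole can only occur at a $\lambda\in\Lambda$ with $Q(\lambda)\not=0$. There
\[
\omega=-\frac{iQ(\lambda)\mu_\lambda}{\pi(z-\lambda)}+O(1).
\]
If $Q(\lambda)\mu_\lambda>0$, then $\varsigma(\lambda)=1$, so $\rho(\lambda)=-1$. Moreover, $\epsilon$ jumps from $1$ to $-1$, so $\Gamma$ has a zero. If $Q(\lambda)\mu_\lambda<0$, then $\rho(\lambda)=1$ and $\Gamma$ has a pole. In both cases, $D_+$ and $D_-$ are bounded near $\lambda$. This proves the claim.

\textit{Step 4: the solution at $iy$.} Let $Q_+$ be the monic polynomial whose zeros are those of $Q$ in $\C^+$, with multiplicity. The entire functions $D_\pm/(Q_+Q_+^\#)$ have only zeros of even order, so they equal $A_\pm^2$ with $A_\pm$ entire. We choose the sign of $A_-$ so that $\Gamma A_+/A_-=(1+\rho)/(1-\rho)$, and put
\[
p=\tfrac12Q_+\,(A_++A_-,\ A_+-A_-).
\]
Then $(u_1,u_2)=pS$ satisfies
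\[
u_1+u_2=Q_+A_+(1+s),\quad u_1-u_2=Q_+A_-(1-s).
\]
Since $(1+s)/(1-s)=\Gamma$, it follows that $u_2=\rho u_1$ and $u_1^2=(Q_+/Q_+^\#)(1-s^2)\omega/\rho$. For $\psi=pSE_{iy}=(e^{-yz}u_1,e^{yz}u_2)$, this says that
\[
\psi_1^2=\frac{Q_+}{Q_+^\#}(1-s^2)\frac\omega M,\qquad\psi_2=M\psi_1 .
\]
In case (a), $\omega=O(z^{-2})$ and $M^{\pm1}=O(z)$. So $\psi(\infty)=0$, and $iy$ is singular. In case (b), $\omega\sim-1/z$, so $\psi_1(\infty)^2=1/\alpha$ and $\psi_2/\psi_1\sim-\alpha/z$. If $iy$ is regular, then Proposition \ref{P}(b) gives $|q(iy)|=2\alpha$.
\end{proof}

The function $M$ from this lemma need not be a Herglotz function, because on $K$ its argument is only known to lie in $[0,\pi]$ at the points of $\Lambda$. We repair this by letting $\Lambda$ become dense.

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $M_\pm$ are admissible for $(K,\pm y)$. Then $M_+^\theta M_-^{1-\theta}$ is admissible for $(K,(2\theta-1)y)$, for $0\le\theta\le1$. By Proposition \ref{PU}, $q$ and $q^\#$ have no poles in $|\Im\zeta|\le|y|$, and $|q(x+iy)|\le2\alpha(K,y)$.

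Conversely, suppose that no $W\in\mathcal D(U)$ has a pole in this closed strip. By Proposition \ref{P}(c) and compactness, $m=\max_{\mathcal S(K)}|q(iy)|$ exists. We show that $2\alpha(K,y)\le m$. The same then holds for $-y$, and all claims follow.

Let $K_n=\{t\in\R:\operatorname{dist}(t,K)\le1/n\}$, a finite union of intervals. Every sequence $s_n\in\mathcal S(K_n)$ has a subsequence that converges to an element of $\mathcal S(K)$. So, by Proposition \ref{P}(c), for large $n$ the whole segment from $-iy$ to $iy$ is regular for all $s\in\mathcal S(K_n)$, and $m_n=\max_{\mathcal S(K_n)}|q(iy)|$ tends to $m$.

Fix such an $n$, and put $U_n=\R\setminus K_n$. Take increasing finite subsets $\Lambda_k$ of the interior of $K_n$ whose union is dense in $K_n$. Lemma \ref{LE}(a) shows that $y_{\Lambda_k}>|y|$. So part (b) provides functions $\Theta_k,M_k$ and numbers $\alpha_k$, with $2\alpha_k\le m_n$.

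Extend $\Theta_k$ to $\C\setminus\overline{U_n}$ by $\Theta_k(\overline z)=-\overline{\Theta_k(z)}$. Then $\Im(\Theta_k-\Theta_1)$ is a bounded harmonic function on this domain, with boundary values in $[-\pi,\pi]$ off a finite set. So it is bounded by $\pi$. In particular, the functions $\arg M_k$ are uniformly bounded on $\C^+$. Since $\Re\Theta_k=0$ in the interior of $K_n$, a subsequence of the $\Theta_k$ converges locally uniformly on $\C\setminus\overline{U_n}$, say to $\Theta$.

Put $M=e^{\Theta+2yz}$. This function continues through the interior of $K_n$, and $|M(t)|=e^{2yt}$ there. Its argument is the Poisson integral of a weak-$*$ limit of the boundary values of $\arg M_k$. This limit lies in $[0,\pi]$ on $U_n$. It also does so on $K_n$, by locally uniform convergence and the density of $\bigcup\Lambda_k$. Thus $M$ is a Herglotz function.

It remains to estimate its mass. The function
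\[
\widetilde M_k(z)=M_k(z)\exp\left(-\frac1\pi\int_{K_n}\frac{\arg M_k(t)}{t-z}\,dt\right)
\]
has bounded argument, with boundary values in $[0,\pi]$, and $\widetilde M_k\sim-\alpha_k/z$. So it is the Cauchy transform of a positive measure of mass $\alpha_k$. Hence
\[
\eta|M_k(i\eta)|\le\alpha_ke^{C/\eta}\le\tfrac12m_ne^{C/\eta}\quad(\eta>0),
\]
with $C$ independent of $k$. The limit $M$ obeys the same bound, so $M=\int\frac{d\nu(t)}{t-z}$ with $2\nu(\R)\le m_n$. Since $K$ lies in the interior of $K_n$, this $M$ is admissible for $(K,y)$. Thus $2\alpha(K,y)\le m_n$, and we let $n\to\infty$.
\end{proof}

We close with some remarks. At $y=0$, the extremal problem is solved by the function
\[
M_K(z)=\tanh\left(\frac14\int_K\frac{dt}{t-z}\right)
\]
from Pommerenke's computation of analytic capacity \cite{Pom}. Indeed, $M_{K_n}$ is admissible for $(K,0)$ with mass $|K_n|/4$, while $s=M_K\in\mathcal S(K)$ has $|q(0)|=|K|/2$. So $\alpha(K,0)=|K|/4$ for every compact $K$, as claimed in the introduction.

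For $K=[-1,1]$, Theorem \ref{T2} and Cauchy's estimates give
\[
\|W^{(n)}(x)\|\le n!\,\Phi(y)y^{-n}\quad(0<y<\pi/2).
\]
The potential $q=i\tanh x$ shows that the resulting exponential rate $2/\pi$ is optimal. We have not determined the best constant for each individual $n\ge1$. Also, Theorem \ref{T1} identifies the largest set of the form $S_h$, but not the exact shape of the largest domain on which all the systems from Hypothesis \ref{H} are holomorphic.

\end{document}
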